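\documentclass[a4paper, 11pt, headings=small, abstract]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The empirical distribution function and the empirical copula in high dimensions: a Dvoretzky--Kiefer--Wolfowitz inequality and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
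\maketitle

\begin{abstract}
The uniform error of the empirical distribution function is studied for every sample size $n$, every dimension $d$ and every distribution. Each one-sided Kolmogorov--Smirnov statistic is shown to exceed $\lambda$ with probability at most $L e^{-2\lambda^2}\sum_{i<d}(4\lambda^2)^i/i!$, where $L$ is an absolute constant that may be replaced by $2+\sqrt{8\pi}\lambda$. This is a multivariate version of the Dvoretzky--Kiefer--Wolfowitz--Massart inequality, with the optimal power of $\lambda$ and with explicit critical values that are free of $n$ and of the optimal order $\sqrt d$. The proof rests on a sharp comparison with $d$ independent random walks. In dimension two, the same argument identifies the least favourable distribution for every $n$. The results are applied to the empirical copula, without smoothness assumptions: finite-sample confidence bands and minimax rates are obtained for margins of any order, and the exact minimax constant is found for the whole copula. In particular, a copula can be estimated uniformly consistently if and only if $d=o(\sqrt n)$, whereas $d=o(n)$ suffices if the margins are known.
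\end{abstract}

\section{Introduction}

Rank-based inference on dependence is now available in dimensions far beyond the sample size, see \cite{HanCheLiu17}, \cite{DrtHanShi20} and the references therein. A general tool for such problems was provided by \cite{BucPak24}, who linearized the empirical copula process uniformly over all margins of a fixed order, under the smoothness conditions of \cite{Seg12}; see \cite{BucChoEffVol26} for a counterpart in extreme value statistics. These results do not describe margins of growing order, or the copula as a whole, and they do not yield confidence statements for a given sample size. Such statements are difficult even if the marginal distributions are known, because the basic tool of the univariate theory, the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality, has no multivariate version of comparable quality. The purpose of this paper is to provide one, and to determine how well a copula can be estimated in high dimensions.

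Let $\bm X_1,\dots,\bm X_n$ be i.i.d.\ random vectors in $\R^d$ with an arbitrary cumulative distribution function (cdf) $F$, and let $F_n(\bm x)=n^{-1}\sum_{i=1}^n\bm 1(\bm X_i\le \bm x)$. The one-sided and two-sided uniform errors are
\[
D_n^+=\sup_{\bm x\in\R^d}\{F_n(\bm x)-F(\bm x)\},\qquad
D_n^-=\sup_{\bm x\in\R^d}\{F(\bm x)-F_n(\bm x)\},\qquad D_n=\max(D_n^+,D_n^-).
\]
For $d=1$, the inequality of \cite{DKW56}, with the constant of \cite{Mas90}, reads
\begin{equation}\label{eq:massart}
\Prob(\sqrt n D_n>\lambda)\le 2e^{-2\lambda^2},\qquad \lambda>0.
\end{equation}

For $d\ge2$, the law of $D_n$ depends on the copula, and the search for an analogue of \eqref{eq:massart} goes back to \cite{KieWol58}. \cite{Kie61} obtained the exponent $-(2-\eps)\lambda^2$, with an unspecified factor. The explicit bound of \cite{Dev77}, $2e^2(2n)^de^{-2\lambda^2}$ for $\lambda\ge d$, deteriorates with $n$, and that of \cite{Ale84} involves a very large power of $\lambda$. \cite{AdlBro86} found the correct order $\lambda^{2(d-1)}e^{-2\lambda^2}$ in the limit $n\to\infty$, and they identified the least favourable distribution for the bivariate Gaussian limit. The bounds of \cite{Tal94} give this order for every $n$, but with unspecified constants, whose effect grows exponentially with $d$. Applied work has therefore turned to the simple bound $d(n+1)e^{-2\lambda^2}$ stated by \cite{Naa21}; see, for instance, Proposition~4.6 in \cite{BucPak24} and \cite{ZheLiJiaYu26}. That bound is false in general, see Example~\ref{ex:sharp}(c) below.

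Our main result states that, for all $n$, $d$, $F$ and $\lambda>0$,
\begin{equation}\label{eq:intro}
\Prob(\sqrt nD_n^\pm>\lambda)\le \min\big\{L,\,2+\sqrt{8\pi}\,\lambda\big\}\,e^{-2\lambda^2}\sum_{i=0}^{d-1}\frac{(4\lambda^2)^i}{i!},
\end{equation}
where $L$ does not depend on anything, not even on $d$. The power $\lambda^{2(d-1)}$ is optimal, and the base $4$ cannot be lowered below $4\log2$. An explicit refinement gives critical values which, as $d\to\infty$, exceed the best possible ones by a factor of less than $1.26$. The inequality is a consequence of a comparison principle: if the complement of an orthant is viewed as a union of $d$ growing half-spaces, then overlaps between the half-spaces can only make large deviations less likely. For $d=2$ the principle shows that the countermonotone distribution is least favourable at every sample size. To our knowledge, this was previously known only in the limit.

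Two applications to the empirical copula are worked out, both free of smoothness assumptions. The first is a confidence band that holds simultaneously for all $k$-variate margins, for any $n$ and any $k\le d$. The second is a minimax theorem. The optimal rate for estimating all $k$-variate margins is $k\{\log(ed/k)/n\}^{1/2}$, and it is attained by the empirical copula. Not knowing the univariate margins thus costs a factor of at least $\sqrt k$, an effect that is invisible for fixed $k$. For the whole copula and $1\ll d\ll\sqrt n$, the minimax risk is asymptotically $d$ times the mean of the univariate Kolmogorov--Smirnov distance.

The inequality and its sharpness are presented in Section~\ref{sec:main}, and the applications in Section~\ref{sec:app}. Section~\ref{sec:proofs} contains the comparison principle and the proofs of the main results. The applications are proved in Section~\ref{sec:proofapp}, and details for an example are given in an appendix.

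Some notation: we write $a\lesssim b$ if $a\le Kb$ for an absolute constant $K$, and $a^+=\max(a,0)$. The standard normal cdf is $\Phi$, and $\Pb=1-\Phi$. The survival function of a sum of $d$ independent standard exponential variables is
\[
\Gb_d(y)=e^{-y}\sum_{i=0}^{d-1}\frac{y^i}{i!}\quad (y\ge0),\qquad \Gb_d(y)=1\quad(y<0).
\]
A statement about $D_n^\pm$ holds for each of the two signs separately.

\section{Main result: the DKW inequality in every dimension}\label{sec:main}

The explicit form of the inequality involves the function
\begin{equation}\label{eq:psi}
\psi_d(\lambda)=\inf_{\mu>0}\frac{\Gb_d(2\mu\lambda)}{\Pb(\mu)},\qquad\lambda>0,
\end{equation}
which can be computed from the chi-squared and normal distributions. No condition is imposed on $F$; it may be singular or have atoms.

\begin{theorem}[Multivariate DKW inequality]\label{theo:main}
There exists an absolute constant $L$ such that, for all $n,d\in\N$, every cdf $F$ on $\R^d$ and all $\lambda>0$,
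\begin{align}
\Prob(\sqrt nD_n^\pm>\lambda)&\le\psi_d(\lambda)\le\big(2+\sqrt{8\pi}\,\lambda\big)\,e^{-2\lambda^2}\sum_{i=0}^{d-1}\frac{(4\lambda^2)^i}{i!},\label{eq:explicit}\\
\Prob(\sqrt nD_n^\pm>\lambda)&\le L\,e^{-2\lambda^2}\sum_{i=0}^{d-1}\frac{(4\lambda^2)^i}{i!}.\label{eq:absolute}
\end{align}
\end{theorem}

For $D_n$, the bounds are to be doubled. For instance, $F_n\pm2.43/\sqrt n$ is a $95\%$ confidence band for every trivariate cdf, and $F_n\pm3.87/\sqrt n$ is one for every cdf on $\R^{10}$ (take $\mu=4.2$ and $\mu=6.2$, respectively). For $d=3$ and $n=1000$, the bound of \cite{Dev77} gives $3.77$ in place of $2.43$. Applying the theorem to $(\bm X_i,-\bm X_i)$ yields the same bounds for the supremum over all closed boxes, with $d$ replaced by $2d$.

In dimension two, the worst case can be determined exactly, also for weighted statistics.

\begin{theorem}[Least favourable bivariate distribution]\label{theo:biv}
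Let $d=2$, $n\in\N$, and let $b:[0,1]\to\R$ be continuous. For either sign, the probability
\[
\Prob\Big(\pm\{F_n(\bm x)-F(\bm x)\}>b(F(\bm x))\ \text{ for some }\bm x\in\R^2\Big)
\]
is maximized over all cdfs $F$ by the cdf of $(U,1-U)$, with $U$ uniform on $[0,1]$. In particular, $D_n^+$ and $D_n^-$ are stochastically largest for this distribution.
\end{theorem}

Under $(U,1-U)$, orthants correspond to subintervals of $[0,1]$. The smallest distribution-free critical values for $D_n^\pm$ in the plane are therefore the quantiles of the largest signed increment of the univariate uniform empirical process.

The following example shows how much room is left in Theorem~\ref{theo:main}. Details are given in Appendix~\ref{sec:example}.

\begin{example}\label{ex:sharp}
(a) Let $F$ be uniform on $[0,1]^d$. The limit of $\Prob(\sqrt nD_n^\pm>\lambda)$ as $n\to\infty$ is known to be asymptotically equivalent, as $\lambda\to\infty$, to
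\[
\frac{(4\lambda^2\log2)^{d-1}}{(d-1)!}\,e^{-2\lambda^2},
\]
see \citet[Section 9]{Pit96}. Hence the exponent and the power of $\lambda$ in \eqref{eq:absolute} are optimal, and the base $4$ cannot be replaced by a number smaller than $4\log 2$.

(b) Fix $\alpha\in(0,1)$. Let $\lambda_d^*$ be the smallest $\lambda$ with $\Prob(\sqrt nD_n^+>\lambda)\le\alpha$ for all $n$ and $F$, and let $\lambda_d\ge\lambda_d^*$ be the smallest $\lambda$ with $\psi_d(\lambda)\le\alpha$. Then
\[
0.886\le\liminf_{d\to\infty}\lambda^*_d/\sqrt d\le\limsup_{d\to\infty}\lambda_d/\sqrt d\le1.11 .
\]

(c) If $d=2n$ and $\bm X_1$ is uniform on the $d$ unit vectors, then $D_n^+\ge1/2$ almost surely. This contradicts the bound $d(n+1)e^{-2\lambda^2}$ for $\lambda=\sqrt n/3$ and large $n$.
\end{example}

\begin{remark}
We have not computed $L$, and the fully explicit bound \eqref{eq:explicit} carries one superfluous factor $\lambda$. In particular, the constant in \eqref{eq:massart} is not recovered for $d=1$. The best value of $L$, and the least favourable distribution for $d\ge3$, remain open.
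\end{remark}

\section{Applications}\label{sec:app}

In this section, $F$ has continuous margins $F_1,\dots,F_d$ and copula $C$. Let $U_{ij}=F_j(X_{ij})$, let $G_n$ be the empirical cdf of the unobservable vectors $\bm U_i=(U_{i1},\dots,U_{id})$, and let $G_{n1},\dots,G_{nd}$ be its margins. With $R_{ij}$ the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$, the empirical copula is
\[
\hat C_n(\bm u)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\bm 1(R_{ij}\le nu_j),\qquad\bm u\in[0,1]^d.
\]
Following \cite{BucPak24}, let $W_k$ be the set of all $\bm u\in[0,1]^d$ with at most $k$ coordinates different from $1$. We write $\|f\|_{W_k}=\sup_{\bm u\in W_k}|f(\bm u)|$. Here $k\in\{2,\dots,d\}$ is unrestricted, and $W_d$ is the whole cube.

\subsection{Finite-sample confidence bands for margins of any order}

For $\delta>0$ and $\bm u\in W_k$, define $\bm u^{+\delta}$ and $\bm u^{-\delta}$ by replacing each coordinate $u_j<1$ by $\min(u_j+\delta,1)$ and by $\max(u_j-\delta,0)$, respectively.

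\begin{corollary}[Distribution-free band for a copula]\label{cor:band}
For all $n,d,k,C$ and all $\delta,\eps>0$, we have
\[
\hat C_n(\bm u^{-\delta})-\eps\le C(\bm u)\le\hat C_n(\bm u^{+\delta})+\eps\qquad\text{for all }\bm u\in W_k
\]
with probability at least $1-2de^{-2n\delta^2}-2\binom dk\psi_k(\sqrt n\,\eps)$.
\end{corollary}

\begin{proof}
By \eqref{eq:massart}, \eqref{eq:explicit} and the union bound, with at least the stated probability we have $\|G_n-C\|_{W_k}\le\eps$ and $|G_{nj}(u)-u|\le\delta$ for all $j$ and $u$. Almost surely, $G_n(\bm u)=\hat C_n(G_{n1}(u_1),\dots,G_{nd}(u_d))$ for all $\bm u$. The claim follows since $\hat C_n$ is monotone.
\end{proof}

Any hypothesis on the $k$-variate margins can be tested at a guaranteed level by checking whether it is compatible with the band.

\begin{remark}
For fixed $k$ and arbitrary $d=d_n$, Theorem~\ref{theo:main}, the union bound and the Borel--Cantelli lemma give
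\[
\limsup_{n\to\infty}\frac{\sqrt n\,\|G_n-C\|_{W_k}}{\{\log(nd^k)\}^{1/2}}\le\frac1{\sqrt2}\qquad\text{almost surely}.
\]
Proposition~4.6 in \cite{BucPak24} is therefore correct despite Example~\ref{ex:sharp}(c), and its constant for $k\ge2$ can be lowered from $1$ to $1/\sqrt2$.
\end{remark}

\subsection{Minimax estimation of a high-dimensional copula}

Consider the risks
\[
\mathcal R(n,d,k)=\inf_{\tilde C}\sup_F\Exp\|\tilde C-C\|_{W_k},\qquad
\hat{\mathcal R}(n,d,k)=\sup_F\Exp\|\hat C_n-C\|_{W_k},
\]
where the suprema are over all $F$ with continuous margins, and the infimum is over all estimators based on $\bm X_1,\dots,\bm X_n$. The next result is a high-dimensional copula version of the minimax theorem for which \eqref{eq:massart} was originally devised. It is proved in Section~\ref{sec:proofapp}.

\begin{theorem}[Minimax optimality of the empirical copula]\label{theo:minimax}\hfill
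\begin{enumerate}
\item[(a)] For all $n\in\N$ and $2\le k\le d$, with $r=\min[1,k\{\log(ed/k)/n\}^{1/2}]$,
\[
r\lesssim\mathcal R(n,d,k)\le\hat{\mathcal R}(n,d,k)\lesssim r .
\]
If the margins are known, then $\sup_C\Exp\|G_n-C\|_{W_k}\lesssim\{k\log(ed/k)/n\}^{1/2}$.
\item[(b)] If $d=d_n\to\infty$ and $d=o(\sqrt n)$, then both $\mathcal R(n,d,d)$ and $\hat{\mathcal R}(n,d,d)$ are equal to
\[
\Big\{\sqrt{\pi/2}\,\log2+o(1)\Big\}\frac d{\sqrt n}.
\]
\end{enumerate}
\end{theorem}

Hence all $k$-variate margins can be estimated uniformly consistently if and only if $k^2\log(ed/k)=o(n)$. In the worst case, the errors made in estimating the $d$ univariate margins add up without any cancellation, and no estimator can avoid this. We note that the upper bounds in Theorem~\ref{theo:minimax}, unlike Corollary~\ref{cor:band}, could also be derived from Vapnik--Chervonenkis theory.

\section{Proof of Theorems~\ref{theo:main} and \ref{theo:biv}}\label{sec:proofs}

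Theorem~\ref{theo:main} will be derived from a comparison principle for finite sets. A \emph{$d$-ordered set} is a finite set $V$ equipped with $d$ linear orders. We write $N=|V|$, and we let $\Ac$ denote the family of all unions $S_1\cup\dots\cup S_d$, where $S_j$ is a possibly empty initial segment of the $j$th order. For $A\subset V$ and weights $w=(w_v)_{v\in V}$, let $w(A)=\sum_{v\in A}w_v$ and $m(A)=|A|/N$.

\begin{theorem}[Comparison with independent random walks]\label{theo:comp}
Let $V$ be a $d$-ordered set and let $(Z_v)_{v\in V}$ be i.i.d.\ real random variables. Let $T_1,\dots,T_d$ be independent random walks, started at $0$, whose steps have the law of $Z_v$. Then, for every $c:\{0,\dots,N\}\to\R$,
\begin{equation}\label{eq:comp}
\Prob\big(\exists A\in\Ac:Z(A)>c(|A|)\big)\le\Prob\Big(\exists\,\bm k\in\N_0^d:\ |\bm k|\le N,\ \sum_{j=1}^dT_j(k_j)>c(|\bm k|)\Big),
\end{equation}
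where $|\bm k|=k_1+\dots+k_d$. In particular, if $\Exp e^{Z_v}\le1$, then
\begin{equation}\label{eq:ville}
\Prob\Big(\max_{A\in\Ac}Z(A)>y\Big)\le\Gb_d(y),\qquad y\in\R.
\end{equation}
\end{theorem}

For $d=1$, \eqref{eq:ville} is Ville's inequality. It is sharp for every $d$: equality is approached if the $d$ orders begin with sufficiently long disjoint blocks and $Z_v\sim\mathcal N(-s/2,s)$ with $s\downarrow0$. Theorem~\ref{theo:comp} is proved in Section~\ref{sec:transp}, and the lemmas used in the next proof are collected in Sections~\ref{sec:reduction} and \ref{sec:poisson}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix a $d$-ordered set $V$ and a sign $\sigma\in\{-1,1\}$. Under $\Prob$, let $\xi_v$ be the number of times that $v$ occurs in $n$ independent uniform draws from $V$, and put
\[
S(A)=\sigma\,\frac{\xi(A)-n\,m(A)}{\sqrt n}.
\]
By Lemma~\ref{lem:reduction}, it suffices to prove the asserted bounds for $\Prob(\max_{A\in\Ac}S(A)>\lambda)$.

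\smallskip\noindent
\emph{Step 1: Poisson counts.} For $\theta>0$, to be chosen below, let
\begin{equation}\label{eq:rho}
\rho=\frac{\sigma\theta}{e^{\sigma\theta}-1},\qquad I=\rho-1-\log\rho .
\end{equation}
Under $\Q$, let the $\xi_v$ be independent Poisson variables with mean $\rho n/N$; the formula for $S(A)$ is unchanged. For $\eta>0$, the variables $Z_v=\sigma\eta\xi_v-(\rho n/N)(e^{\sigma\eta}-1)$ satisfy $\Exp_\Q e^{Z_v}=1$. With $g(\eta)=\sigma\eta-\rho(e^{\sigma\eta}-1)$, inequality \eqref{eq:ville} therefore gives
\begin{equation}\label{eq:poisson}
\Q\big(\exists A\in\Ac:\ \eta\sqrt n\,S(A)+n\,m(A)g(\eta)>y\big)\le\Gb_d(y),\qquad y\in\R.
\end{equation}
Note that $g(0)=g(\theta)=0$.

Under $\Q$ and given $\xi(V)=\ell$, the vector $\xi$ counts $\ell$ independent uniform draws. If an event $E$ is increasing in $\sigma\xi$, then $\Q(E\mid\xi(V)=\ell)$ is thus nondecreasing in $\sigma\ell$, and it equals $\Prob(E)$ for $\ell=n$. By Lemma~\ref{lem:poisson}(c),
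\begin{equation}\label{eq:depoisson}
\Prob(E)\le\frac{\Q(E)}{\Q(\sigma\xi(V)\ge\sigma n)}\le\frac{\Q(E)}{\Pb(\sqrt{2nI})}.
\end{equation}

\smallskip\noindent
\emph{Step 2: proof of \eqref{eq:explicit}.} Given $\mu>0$, take $\theta=2\mu/\sqrt n$. Then $\sqrt{2nI}\le\mu$ by Lemma~\ref{lem:poisson}(a). Combining \eqref{eq:depoisson} with \eqref{eq:poisson} for $\eta=\theta$, we obtain
\[
\Prob\Big(\max_{A\in\Ac}S(A)>\lambda\Big)\le\frac{\Gb_d(2\mu\lambda)}{\Pb(\mu)}.
\]
The second inequality in \eqref{eq:explicit} follows from the choice $\mu=2\lambda$ and the bound
\begin{equation}\label{eq:mills}
1/\Pb(x)\le(2+\sqrt{2\pi}\,x)\,e^{x^2/2},\qquad x\ge0,
\end{equation}
which holds because the normal hazard rate equals $\sqrt{2/\pi}$ at $0$ and has slope at most $1$.

\smallskip\noindent
\emph{Step 3: localization.} We turn to \eqref{eq:absolute}. Put $t=\lambda/\sqrt n$, $\theta=4t$ and $B=e^{2\lambda^2}\Gb_d(4\lambda^2)$, so that the right-hand side of \eqref{eq:absolute} is $LB$. We may assume that $t<1$, since the probability vanishes otherwise. We may also assume that $B<1$ and, by Step~2, that $\lambda\ge2$. By Lemma~\ref{lem:poisson}(a), $nI\le2\lambda^2-256c_1(\lambda t)^2$, whence
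\begin{equation}\label{eq:absorb}
e^{nI}(1+\lambda t)\,e^{16\lambda t}\,\Gb_d(4\lambda^2)\lesssim B .
\end{equation}

The function $y\mapsto y/2+\log\Gb_d(y)$ is concave, vanishes at $0$ and is negative at $4\lambda^2$. Hence the hazard rate $-(\log\Gb_d)'$ is at least $1/2$ on $[4\lambda^2,\infty)$. It is at most $1$ everywhere, and thus
\begin{equation}\label{eq:hazard}
\Gb_d(4\lambda^2-s+z)\le e^{s-z/2}\,\Gb_d(4\lambda^2),\qquad s,z\ge0 .
\end{equation}
Let $R(A)=\{S(A)-\lambda\}+\lambda\{m(A)-1/2\}^+$ and $c_2=e^{-4}$. We claim that, for all $z>0$,
\begin{equation}\label{eq:local}
\Q\big(\exists A\in\Ac:\ S(A)>\lambda,\ R(A)\ge z\big)\le2e^{4+16\lambda t-c_2z}\,\Gb_d(4\lambda^2).
\end{equation}
Any such $A$ satisfies $S(A)\ge\lambda+z/2$ or $m(A)\ge1/2+z/(2\lambda)$. In the first case, $\theta\sqrt nS(A)=4\lambda S(A)>4\lambda^2+2z$. In the second case, take $\eta=\theta(1-1/\lambda)$. Lemma~\ref{lem:poisson}(b) gives $g''\le-e^{-\theta}$ on $[0,\theta]$, so that
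\[
ng(\eta)\ge ne^{-\theta}\eta(\theta-\eta)/2=8(\lambda-1)e^{-\theta}.
\]
Using $e^{-\theta}\ge\max(1-4t,c_2)$ and $\lambda\ge2$, we find
\begin{align*}
\eta\sqrt nS(A)+n\,m(A)g(\eta)&>4\lambda(\lambda-1)+4(\lambda-1)e^{-\theta}(1+z/\lambda)\\
&\ge4\lambda^2-4-16\lambda t+2c_2z .
\end{align*}
Applying \eqref{eq:poisson} and \eqref{eq:hazard} in each of the two cases proves \eqref{eq:local}.

\smallskip\noindent
\emph{Step 4: large sets.} Let $E$ be the event that $S(A)>\lambda$ for some $A\in\Ac$ with $m(A)>3/4$. It is increasing in $\sigma\xi$, and any such $A$ has $R(A)\ge\lambda/4$. By \eqref{eq:depoisson}, \eqref{eq:mills}, \eqref{eq:local} and \eqref{eq:absorb},
\[
\Prob(E)\lesssim\lambda e^{-c_2\lambda/4}\,e^{nI}e^{16\lambda t}\,\Gb_d(4\lambda^2)\lesssim B .
\]

\smallskip\noindent
\emph{Step 5: the remaining sets.} Enumerate $\Ac_0=\{A\in\Ac:m(A)\le3/4\}$ in a fixed way, and let $A^*$ be the first maximizer of $S$ on $\Ac_0$. We exploit a monotonicity property of the maximizer, in the spirit of the Gaussian argument of \cite{Tsi75}. Decreasing $\sigma\xi_v$ for some $v\notin A$ leaves $S(A)$ unchanged and does not increase $S$ at any other set, so it preserves the event $\{A^*=A\}$. Consequently,
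\[
q(\ell)=\Q\big(A^*=A\mid\xi(A)=k,\ \xi(V\setminus A)=\ell\big)
\]
is nonincreasing in $\sigma\ell$.

Fix $A\in\Ac_0$ and $k\in\{0,\dots,n\}$ such that $S(A)>\lambda$ when $\xi(A)=k$, and put $\ell=n-k$. Under $\Q$, the count $\Pi=\xi(V\setminus A)$ is independent of $\xi(A)$ and Poisson with mean $\nu=\rho n\{1-m(A)\}$. Hence
\begin{align*}
\Q(A^*=A,\ \xi(A)=k,\ \xi(V)=n)&=\Q(\xi(A)=k)\,q(\ell)\,\Q(\Pi=\ell),\\
\Q(A^*=A,\ \xi(A)=k)&\ge\Q(\xi(A)=k)\,q(\ell)\,\Q(\sigma\Pi\le\sigma\ell).
\end{align*}
By Lemma~\ref{lem:poisson}(b), we have $\nu\ge e^{-4}n/4$ and $\sigma(1-\rho)\ge2t-4t^2/3$. The latter implies
\[
\frac{\sigma(\nu-\ell)}{\sqrt n}=S(A)-\sqrt n\{1-m(A)\}\,\sigma(1-\rho)\le S(A)-2\lambda\{1-m(A)\}+2\lambda t\le2R(A)+2\lambda t .
\]
Lemma~\ref{lem:poisson}(d) now shows that
\[
\Q(A^*=A,\ \xi(A)=k,\ \xi(V)=n)\lesssim\frac{1+\lambda t+R(A)}{\sqrt n}\;\Q(A^*=A,\ \xi(A)=k),
\]
with $R(A)$ evaluated at $\xi(A)=k$. We sum over $A$ and $k$ and divide by $\Q(\xi(V)=n)$, which is at least $e^{-nI}/(e\sqrt n)$ by Lemma~\ref{lem:poisson}(c). This gives
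\[
\Prob\Big(\max_{A\in\Ac_0}S(A)>\lambda\Big)\lesssim e^{nI}\,\Exp_\Q\big[\{1+\lambda t+R(A^*)\}\bm 1(S(A^*)>\lambda)\big].
\]
Now $\Q(S(A^*)>\lambda)\le\Gb_d(4\lambda^2)$ by \eqref{eq:poisson}. Integrating \eqref{eq:local} over $z$, we see that the expectation is $\lesssim(1+\lambda t)e^{16\lambda t}\Gb_d(4\lambda^2)$. By \eqref{eq:absorb}, the probability is $\lesssim B$. Together with Step~4, this proves \eqref{eq:absolute}.
\end{proof}

\subsection{Transposing neighbours}\label{sec:transp}

The following lemma is the key to the paper. Its proof adapts the shifting technique of extremal set theory \citep{EKR61}, and it takes the place of the Gaussian comparison used by \cite{AdlBro86} for $d=2$.

\begin{lemma}[Transposition lemma]\label{lem:transp}
Let $V$ be a $d$-ordered set. Suppose that $p$ precedes $q$ in all $d$ orders, and that $p$ and $q$ are neighbours in the $j$th order. Let $\Ac'$ be the family of unions of initial segments after $p$ and $q$ have been exchanged in the $j$th order only. If $(Z_v)_{v\in V}$ is exchangeable and $c:\{0,\dots,N\}\to(-\infty,\infty]$, then
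\[
\Prob\big(\exists A\in\Ac:Z(A)>c(|A|)\big)\le\Prob\big(\exists A\in\Ac':Z(A)>c(|A|)\big).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the transposition of $p$ and $q$. We first show that
\begin{equation}\label{eq:either}
A\in\Ac'\quad\text{or}\quad\tau A\in\Ac'\qquad\text{for every }A\in\Ac .
\end{equation}
Write $A=S_1\cup\dots\cup S_d$. All $S_i$ remain initial segments after the exchange, unless $S_j$ ends with $p$. In that case, let $A_0=(S_j\setminus\{p\})\cup\bigcup_{i\ne j}S_i$. Both $A_0$ and $A_0\cup\{q\}$ belong to $\Ac'$. If $p\in A_0$, then $A=A_0$. If $p\notin A_0$, then $q\notin A_0$, because $p$ precedes $q$ in every order, and hence $\tau A=A_0\cup\{q\}$. This proves \eqref{eq:either}.

Let $E,E'\subset\R^V$ be the sets of weight vectors that define the two events in the lemma. By exchangeability, it suffices to show that
\begin{equation}\label{eq:pairs}
\bm 1_E(w)+\bm 1_E(w')\le\bm 1_{E'}(w)+\bm 1_{E'}(w')
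\end{equation}
for every $w\in\R^V$, where $w'=w\circ\tau$. By symmetry, we may assume that $w_p\ge w_q$. Every $A\in\Ac$ that contains $q$ also contains $p$, so $w(A)\ge w'(A)$. Moreover,
\[
w(\tau A)=w'(A),\qquad w'(\tau A)=w(A),\qquad|\tau A|=|A| .
\]
Suppose that $w'\in E$. Then some $A\in\Ac$ satisfies $w(A)\ge w'(A)>c(|A|)$, so both $A$ and $\tau A$ exceed the threshold under both $w$ and $w'$. By \eqref{eq:either}, the right-hand side of \eqref{eq:pairs} equals $2$. Suppose next that $w\in E$ and $w'\notin E$. Then $w(A)=w'(\tau A)>c(|A|)$ for some $A\in\Ac$, and by \eqref{eq:either} the right-hand side is at least $1$. In the remaining case the left-hand side vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:comp}]
Set $c(k)=\infty$ for $k>N$, where $N$ is the size of the original set. Fix $j$ and consider the following operation. First append a new element $q$, with an independent weight of the same law, at the end of all $d$ orders. This only enlarges $\Ac$. Then move $q$ to the front of the $j$th order, one transposition at a time. Since $q$ is last in all other orders, Lemma~\ref{lem:transp} applies to each transposition. The operation therefore does not decrease the left-hand side of \eqref{eq:comp}.

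Carry out the operation $N$ times for each $j=1,\dots,d$. Afterwards, the first $N$ elements of the $d$ orders form $d$ disjoint blocks. A union of initial segments with at most $N$ elements is then a disjoint union of initial segments of these blocks, so the probability has become the right-hand side of \eqref{eq:comp}.

If $\Exp e^{Z_v}\le1$, then $(e^{T_j(k)})_{k\ge0}$ is a nonnegative supermartingale started at $1$. By Ville's inequality, $\sup_kT_j(k)$ is stochastically dominated by a standard exponential variable. These $d$ suprema are independent, and \eqref{eq:ville} follows from \eqref{eq:comp} with $c\equiv y$.
\end{proof}

\subsection{Reduction to finite sets}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
Let $\sigma\in\{-1,1\}$, let $b:[0,1]\to\R$ be continuous and let $\beta\ge0$. Suppose that, for every $d$-ordered set $V$, the counts $\xi$ of $n$ independent uniform draws from $V$ satisfy
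\[
\Prob\big(\exists A\in\Ac:\ \sigma\{\xi(A)/n-m(A)\}>b(1-m(A))\big)\le\beta .
\]
Then $\Prob(\exists\bm x\in\R^d:\sigma\{F(\bm x)-F_n(\bm x)\}>b(F(\bm x)))\le\beta$ for every cdf $F$ on $\R^d$.
\end{lemma}

\begin{proof}
First let $F$ assign mass $1/N$ to each of the not necessarily distinct points $\bm y_1,\dots,\bm y_N$. Let the $j$th order on $V=\{1,\dots,N\}$ be by decreasing $j$th coordinate, with ties broken arbitrarily. For every $\bm x$, the set $A=\bigcup_j\{v:y_{vj}>x_j\}$ belongs to $\Ac$, and it satisfies $m(A)=1-F(\bm x)$ and $\xi(A)/n=1-F_n(\bm x)$. The claim follows for such $F$.

For general $F$, right-continuity allows us to restrict $\bm x$ to points with rational coordinates, and then monotone convergence allows us to restrict it to a finite set $\mathcal X$. The orthants with corners in $\mathcal X$ generate a finite partition of $\R^d$. Choose $N$-point distributions as above whose cell probabilities converge to those of $F$ as $N\to\infty$. The corresponding vectors $(F_n(\bm x),F(\bm x))_{\bm x\in\mathcal X}$ converge in law, and the event in question is open. The portmanteau theorem completes the proof.
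\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:biv}]
Let $V$ be a $2$-ordered set. The weights $Z_v=\sigma(\xi_v/n-1/N)$ are exchangeable; we use them with $c(k)=b(1-k/N)$. If the second order is not the reverse of the first, then it contains two neighbours that appear in the same relative position in both orders. Exchanging them reduces the number of such concordant pairs by one, and by Lemma~\ref{lem:transp} it does not decrease the probability in Lemma~\ref{lem:reduction}. That probability is therefore largest if $V=\{1,\dots,N\}$ carries the natural order and its reverse.

In that case, each $V\setminus A$ with $A\in\Ac$ is a possibly empty interval $\{a+1,\dots,a'\}$. Realize the draws as $\lceil NU_i\rceil$ with i.i.d.\ uniform $U_i$. Almost surely, the draw falls into $V\setminus A$ if and only if $(U_i,1-U_i)\le(a'/N,1-a/N)$, and this event has probability $1-m(A)$. Lemma~\ref{lem:reduction} thus applies with $\beta$ equal to the probability in the theorem under the law of $(U,1-U)$.
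\end{proof}

\subsection{Estimates for the Poisson distribution}\label{sec:poisson}

\begin{lemma}\label{lem:poisson}
Let $\sigma\in\{-1,1\}$ and $\theta>0$, and let $\rho$ and $I$ be as in \eqref{eq:rho}.
\begin{enumerate}
\item[(a)] We have $I\le\theta^2/8$. If $\theta\le4$, then $I\le\theta^2/8-c_1\theta^4$ for an absolute constant $c_1>0$.
\item[(b)] We have $\rho e^{\sigma\eta}\ge e^{-\theta}$ for all $\eta\in[0,\theta]$, and $\sigma(1-\rho)\ge\theta/2-\theta^2/12$.
\item[(c)] If $\Pi$ is Poisson with mean $\rho n$, then $\Prob(\sigma\Pi\ge\sigma n)\ge\Pb(\sqrt{2nI})$ and $\Prob(\Pi=n)\ge e^{-nI}/(e\sqrt n)$.
\item[(d)] If $\Pi$ is Poisson with mean $\nu>0$, if $\ell\in\N_0$ and if $\delta=\{\sigma(\nu-\ell)\}^+$, then
\[
\Prob(\Pi=\ell)\le4\,\frac{\delta+\sqrt\nu}{\nu}\;\Prob(\sigma\Pi\le\sigma\ell).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $x=\theta/2$, we have $\rho=x\coth x-\sigma x=e^{-\sigma x}x/\sinh x$. Therefore,
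\[
I=(x\coth x-1)+\log\frac{\sinh x}x=\sum_{i\ge1}\frac{2x^2}{\pi^2i^2+x^2}+\sum_{i\ge1}\log\Big(1+\frac{x^2}{\pi^2i^2}\Big).
\]
The second sum is at most $x^2/6$. The first is at most $x^2/3-2x^4/\{\pi^2(\pi^2+x^2)\}$. This proves (a). Part (b) follows from the two formulas for $\rho$, together with $\sinh x\le xe^x$ and $0\le x\coth x-1\le x^2/3$.

For (c), we use the inequality of \cite{ZubSer13} for the binomial distribution. In the Poisson limit, it states that a Poisson variable $\Pi$ with mean $\nu$ satisfies, for $n\in\N$,
\[
\Prob(\Pi\le n-1)\le\Phi\Big(\operatorname{sgn}(n-\nu)\sqrt{2\{\nu-n+n\log(n/\nu)\}}\Big)\le\Prob(\Pi\le n).
\]
For $\nu=\rho n$, the expression in curly brackets equals $nI$, and $\operatorname{sgn}(n-\nu)=\sigma$. This gives the first bound. The second follows from $\Prob(\Pi=n)=e^{-nI}n^ne^{-n}/n!$ and Stirling's formula.

For (d), let $\kappa=(\delta+\sqrt\nu)/\nu$, $J=\lfloor1/(2\kappa)\rfloor$ and $p_i=\Prob(\Pi=\ell-\sigma i)$. Note that $J\le\sqrt\nu$. For $0\le i<J$, the ratio $p_{i+1}/p_i$ equals $(\ell-i)/\nu$ if $\sigma=1$, and $\nu/(\ell+i+1)$ if $\sigma=-1$. In both cases it is at least $1-(\delta+i+1)/\nu\ge1-\kappa$. Hence $p_i\ge(1-J\kappa)p_0\ge p_0/2$ for all $i\le J$, and $\Prob(\sigma\Pi\le\sigma\ell)\ge(J+1)p_0/2\ge p_0/(4\kappa)$.
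\end{proof}

\section{Proofs for Section~\ref{sec:app}}\label{sec:proofapp}

\begin{proof}[Proof of Theorem~\ref{theo:minimax}]
\emph{Upper bounds.} Let $\Delta_j=\sup_{u\in[0,1]}|G_{nj}(u)-u|$ and $\bm u\in W_k$. If $u_j=1$, put $v_j=1$. Otherwise, let $v_j$ be the $\lfloor nu_j\rfloor$th order statistic of $U_{1j},\dots,U_{nj}$, interpreted as $0$ if $\lfloor nu_j\rfloor=0$. Almost surely, $\hat C_n(\bm u)=G_n(\bm v)$ and $|v_j-u_j|\le\Delta_j+1/n$. Since $C$ is Lipschitz with constant $1$ in each argument,
\begin{equation}\label{eq:decomp}
\|\hat C_n-C\|_{W_k}\le\|G_n-C\|_{W_k}+\max_{|H|=k}\sum_{j\in H}\Delta_j+\frac kn,
\end{equation}
where $H$ ranges over subsets of $\{1,\dots,d\}$.

We have $\sum_{i<k}(4\lambda^2)^i/i!\le4^ke^{\lambda^2}$. Hence \eqref{eq:absolute} and the union bound give
\[
\Prob(\sqrt n\,\|G_n-C\|_{W_k}>\lambda)\le2L(4ed/k)^ke^{-\lambda^2},
\]
and integration yields $\Exp\|G_n-C\|_{W_k}\lesssim\{k\log(ed/k)/n\}^{1/2}$. Next, $\Exp e^{n\Delta_j^2}\le3$ by \eqref{eq:massart}. Repeated use of Jensen's inequality gives
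\[
\Exp\max_{|H|=k}\Big(\frac{\sqrt n}k\sum_{j\in H}\Delta_j\Big)^2\le\Exp\log\Big(\frac1k\sum_{j=1}^de^{n\Delta_j^2}\Big)\le\log\frac{3d}k .
\]
The upper bounds in (a) now follow from \eqref{eq:decomp} and $\|\hat C_n-C\|_{W_k}\le1$.

For $k=d$, \eqref{eq:decomp} shows that $\hat{\mathcal R}(n,d,d)\le d\Exp\Delta_1+O(\sqrt{d/n})+d/n$. Let $\mathbb B$ be a Brownian bridge. By Donsker's theorem and \eqref{eq:massart}, $\sqrt n\Exp\Delta_1$ converges to $\Exp\sup|\mathbb B|=\sqrt{\pi/2}\log2$. This is the upper bound in (b).

\smallskip\noindent
\emph{A family of distributions.} Let $0=a_0<a_1<\dots<a_M=1$. Let $J$ take the value $s\in\{1,\dots,M\}$ with probability $a_s-a_{s-1}$, and let $Y$ be an independent uniform variable on $[0,1]$. Define a $k$-variate vector with continuous margins by
\begin{equation}\label{eq:family}
X_j=J+\operatorname{frac}(Y+j/k),\qquad j=1,\dots,k,
\end{equation}
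where $\operatorname{frac}$ denotes the fractional part. For $0\le x\le1/k$, the $k$ events $\{\operatorname{frac}(Y+j/k)>1-x\}$ are disjoint, and each has probability $x$. The copula $C_{\bm a}$ of \eqref{eq:family} therefore satisfies
\begin{equation}\label{eq:diagonal}
C_{\bm a}(u,\dots,u)=ku-(k-1)a_s\qquad\text{whenever }\ 0\le a_s-u\le(a_s-a_{s-1})/k .
\end{equation}

\smallskip\noindent
\emph{Lower bound in (a).}Split the coordinates into $G=\lfloor d/k\rfloor$ independent groups of size $k$, and let any remaining coordinates be independent and uniform. Each group follows \eqref{eq:family} with $M=2$. Under $P_0$, all groups have $a_1=1/2$. Under $P_g$, $g=1,\dots,G$, group $g$ has $a_1=1/2+\delta$ instead, where
\[
\delta=\min\Big[\frac1{2k},\ \Big\{\frac{\log(1+G/4)}{4n}\Big\}^{1/2}\Big].
\]
By \eqref{eq:diagonal} with $u=1/2$, the copulas of $P_0$ and $P_g$ differ by $(k-1)\delta$ at a point of $W_k$.

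Under $P_0^{\otimes n}$, the likelihood ratios of the measures $P_g^{\otimes n}$ are independent, with mean $1$ and second moment $(1+4\delta^2)^n\le1+G/4$. The chi-squared divergence of the mixture $G^{-1}\sum_gP_g^{\otimes n}$ from $P_0^{\otimes n}$ is thus at most $1/4$, and so is the total variation distance. Given an estimator $\tilde C$, reject $P_0$ if $\tilde C$ is at distance at least $(k-1)\delta/2$ from the copula of $P_0$. The error probabilities under $P_0$ and under the mixture add up to at least $3/4$, and each error entails $\|\tilde C-C\|_{W_k}\ge(k-1)\delta/2$. Hence $\mathcal R(n,d,k)\ge3(k-1)\delta/16$. Since $\log(ed/k)\lesssim\log(1+G/4)$, this proves the claim.

\smallskip\noindent
\emph{Lower bound in (b).}
Fix $M\ge2$ and use \eqref{eq:family} with $k=d$. For $s=1,\dots,M-1$ and a fixed $\bm h\in\R^{M-1}$, let $a_s=s/M+h_s/\sqrt n$ and $u_s=s/M-1/(2Md)$. Since $d=o(\sqrt n)$, formula \eqref{eq:diagonal} applies at every $u_s$ once $n$ is large. Any estimator $\tilde C$ defines estimators $\tilde a_s=\{du_s-\tilde C(u_s,\dots,u_s)\}/(d-1)$, and
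\[
\|\tilde C-C_{\bm a}\|_{W_d}\ge(d-1)\max_{s<M}|\tilde a_s-a_s| .
\]
The $\tilde a_s$ are functions of an i.i.d.\ sample of $(J,Y)$. This is a regular parametric model that does not depend on $d$, and its inverse Fisher information at $\bm h=\bm 0$ is the covariance matrix of $(\mathbb B(s/M))_{s<M}$. The local asymptotic minimax theorem \citep[Theorem 8.11]{Vaa98} states that
\[
\sup_{\mathcal H}\ \liminf_{n\to\infty}\ \max_{\bm h\in\mathcal H}\ \sqrt n\,\Exp_{\bm h}\max_{s<M}|\tilde a_s-a_s|\ \ge\ \Exp\max_{s<M}|\mathbb B(s/M)|,
\]
where $\mathcal H$ ranges over the finite subsets of $\R^{M-1}$. Therefore, $\liminf_n\sqrt n\,\mathcal R(n,d,d)/d$ is at least the right-hand side. Letting $M\to\infty$ completes the proof.
\end{proof}

\appendix

\section{Proofs for Example~\ref{ex:sharp}}\label{sec:example}

\emph{Part (b), upper bound.} Chernoff's bound gives $\Gb_d(xd)\le(xe^{1-x})^d$ for $x\ge1$. Take $\lambda=1.11\sqrt d$ and $\mu=1.6\sqrt d$, so that $2\mu\lambda=3.552\,d$ and $\mu^2/2=1.28\,d$. By \eqref{eq:mills},
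\[
\psi_d(\lambda)\lesssim\sqrt d\,\exp\big\{d\,(\log3.552-2.552+1.28)\big\}\le\sqrt d\,e^{-0.004\,d},
\]
which tends to zero.

\smallskip\noindent
\emph{Part (b), lower bound.} Let $M=\lfloor d/2\rfloor$. Let $J$ be uniform on $\{1,\dots,M\}$, and let $U$ be an independent uniform variable on $[0,1]$. Put $X_{2J-1}=U$ and $X_{2J}=1-U$, and set all other coordinates to zero. The variable $(J-1+U)/M$ is uniform on $[0,1]$. In terms of this variable, an orthant with corner in $[0,1]^d$ selects an arbitrary subinterval from each of the $M$ cells $[(s-1)/M,s/M]$.

By Donsker's theorem, $\sqrt nD_n^+$ converges in law to the sum, over the cells, of the largest increment of a Brownian bridge within the cell. Write the bridge as $\mathbb W(x)-x\mathbb W(1)$ with a Brownian motion $\mathbb W$. The limit is then at least
\[
M^{-1/2}\sum_{s=1}^MY_s-|\mathbb W(1)|,
\]
where the $Y_s$ are independent copies of $\max_{0\le x\le y\le1}\{\mathbb W(y)-\mathbb W(x)\}$. By L\'evy's theorem, this maximum has the law of $\max_{[0,1]}|\mathbb W|$, whose mean is $\sqrt{\pi/2}$. By the law of large numbers, the last display divided by $\sqrt d$ converges in probability to $\sqrt\pi/2>0.886$ as $d\to\infty$.

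\smallskip\noindent
\emph{Part (c).} Let $\bm x$ be the coordinatewise maximum of the sample. Then $F_n(\bm x)=1$, while the orthant below $\bm x$ contains at most $n$ of the $2n$ unit vectors, so that $F(\bm x)\le1/2$.

\end{document}
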